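\documentclass[12pt]{amsproc}

\usepackage{amsmath, amssymb, amsthm, setspace}
\usepackage[colorlinks,linkcolor=red,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]

\def\Z{\mathbb Z}
\def\R{\mathbb R}

\title{Kazhdan's Property (T) via alternating projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\onehalfspace

\begin{abstract}
Netzer and Thom showed with a computer that $\Delta^2-\frac16\Delta$ is a sum of hermitian squares in the real group algebra of ${\rm SL}(3,\Z)$, where $\Delta$ is the unnormalized Laplace operator of the twelve elementary matrices. We give a short proof by hand, with the same constant. It combines an estimate for the angle between two spaces of fixed vectors, obtained by alternating projections, with an elementary inequality on the two-dimensional torus.
\end{abstract}

\maketitle

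\section{Introduction}

The group $\Gamma={\rm SL}(3,\Z)$ is the basic example of an infinite discrete group with Property (T), see \cite{kazhdan,bhv}. Kazhdan's proof gives no constants, and the search for explicit ones has a long history \cite{burger,shalom,kassabov,ej}. Let $S$ be the generating set of the twelve elementary matrices $e_{ij}^{\pm1}$, and put
$$\Delta:=12-\sum_{s\in S}s\in\R[\Gamma].$$

Ozawa \cite{oz} proved that a spectral gap of such a Laplace operator is always witnessed by a sum of squares in the group algebra. Building on this, Netzer and Thom \cite{nt} proved the following theorem: \emph{there exist $b_1,\dots,b_n\in\R[\Gamma]$ with}
\begin{equation}\label{main}
\Delta^2-\frac16\Delta=\sum_{i=1}^n b_i^*b_i .
\end{equation}
The best earlier spectral gap that they record is $1/15000$. Their proof rests on a $121\times121$ matrix, found by semidefinite programming and verified by computer. Further computations \cite{fk,kn,kno} have raised the gap to about $0.54$, see \cite{kk} for an overview. Nitsche \cite{nitsche} simplified the semidefinite program, by a reduction that does not preserve the size of the gap. We know of no earlier proof of \eqref{main} that can be checked without a machine.

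In this note we give one. Using only the commutator relations between elementary matrices, we show that
\begin{equation}\label{gap}
\Delta\geq\frac{27}{154}>\frac16
\end{equation}
in every unitary representation of $\Gamma$ without non-zero invariant vectors. Property (T) is thus proved and not assumed, and the random walk operator $1-\Delta/12$ has spectral gap greater than $\frac1{72}$. Equation \eqref{main} follows by a general duality argument of Ozawa, which we include.

Several ideas come from earlier work. The hexagon of root subgroups and the constant $1/\sqrt2$ for the Heisenberg group are taken from Ershov and Jaikin-Zapirain \cite{ej}. Mimura \cite{mimura}, extending an argument of Shalom \cite{shalomicm}, proved Property (T) by enlarging step by step the stabilizers of two points fixed by opposite unipotent subgroups. His proof uses ultraproducts and yields no constant; Lemma \ref{angle} is a quantitative form of his idea. Shearing a spectral measure on the torus is the method of Burger \cite{burger} and Shalom \cite{shalom}, and weighted estimates like those in Lemma \ref{torus} are familiar from the analysis of Margulis' expanders \cite{gg,jm}. What we add is the use of alternating projections, and the observation that the spectral mass at the origin of the torus is controlled by the mass on the coordinate axes, where shearing gives a much better estimate than elsewhere.

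Our argument proves that the $b_i$ exist, but does not exhibit them. The computation in \cite{nt} also finds them within the ball of radius two, and reaches $0.19$ before this is rounded down to $\frac16$. We do not recover these two additional features.

\section{Description of the argument}

Arrange the elementary matrices in a hexagon,
$$(x_1,\dots,x_6):=(e_{12},e_{13},e_{23},e_{21},e_{31},e_{32}),$$
with indices read modulo $6$. Then
\begin{equation}\label{rel}
[x_k,x_{k+1}]=1\qquad\text{and}\qquad[x_{k-1},x_{k+1}]=x_k^{\pm1}.
\end{equation}
The signs play no role, so all our arguments are invariant under a shift of the indices. With $X_k:=(1-x_k)^*(1-x_k)$ we have $\Delta=\sum_kX_k$.

Fix a unitary representation of $\Gamma$ without non-zero invariant vectors. Let $p_k$ be the orthogonal projection onto the vectors fixed by $x_k$. Since $p_k$ and $p_{k+1}$ commute, the operators
$$P_k:=p_kp_{k+1},\qquad A_k:=p_k+p_{k+1}-2P_k,\qquad G_k:=(1-p_k)(1-p_{k+1})$$
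are projections with sum $1$. In the joint spectrum of $x_k$ and $x_{k+1}$, they correspond to the origin, the rest of the two axes, and the generic points. The range $V_k$ of $P_k$ is the space of vectors fixed by $\langle x_k,x_{k+1}\rangle$. By \eqref{rel} this subgroup is normalized by $x_{k-1}$ and $x_{k+2}$, and therefore
\begin{equation}\label{comm}
P_k\text{ commutes with }p_{k-1}\text{ and }p_{k+2}.
\end{equation}

Lemmas \ref{hexagon} and \ref{torus} below provide the two inequalities
\begin{gather*}
\sum_kP_k\leq7\sum_kA_k,\\
X_{k-1}+X_{k+2}+\frac29(X_k+X_{k+1})\geq\frac1{14}(8A_k+G_k).
\end{gather*}
Summing the second over $k$ and inserting the first, we get
$$\frac{22}9\Delta\geq\frac1{14}\sum_k(8A_k+G_k)\geq\frac1{14}\sum_k(P_k+A_k+G_k)=\frac37,$$
which is \eqref{gap}. As $\Delta$ vanishes on invariant vectors, it follows that $\Delta^2-\frac{27}{154}\Delta\geq0$ in every unitary representation. Lemma \ref{sos} now gives \eqref{main}.

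It remains to prove the lemmas. The first says that opposite spaces $V_k$ are far apart. We use von Neumann's theorem \cite{vn}: for orthogonal projections $p$ and $q$, the powers $(pq)^n$ converge strongly to the orthogonal projection onto the intersection of their ranges.

\begin{lemma}\label{angle}
For all $u\in V_k$ and $v\in V_{k+3}$ we have
$$f(u,v):=\Vert u-v\Vert^2-\Big(1-\frac1{\sqrt2}\Big)\big(\Vert u\Vert^2+\Vert v\Vert^2\big)\geq0.$$
\end{lemma}

\begin{proof}
We first claim that
\begin{equation}\label{step}
f(u,v)\geq f(p_ju,p_jv)
\end{equation}
for any two vectors of which one is fixed by $x:=x_{j-1}$ and the other by $y:=x_{j+1}$. Say $xu=u$ and $yv=v$. Since $p_j$ commutes with $x$ and $y$, the same holds for $u':=u-p_ju$ and $v':=v-p_jv$. The vector $yu'$ is fixed by $yxy^{-1}=x_j^{\mp1}x$, which commutes with $x$. So $p_{j-1}yu'$ is fixed by both $x_j^{\mp1}x$ and $x$, and hence by $x_j$. But it also lies in the kernel of $p_j$, so it is zero. Thus $yu'\perp u'$, and
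$$2|\langle u',v'\rangle|=|\langle u'+yu',v'\rangle|\leq\sqrt2\,\Vert u'\Vert\Vert v'\Vert\leq\frac1{\sqrt2}\big(\Vert u'\Vert^2+\Vert v'\Vert^2\big).$$
This gives $f(u',v')\geq0$. Since $f(u,v)=f(p_ju,p_jv)+f(u',v')$, the claim follows.

Now assume $k=1$, so that $(u,v)\in V_1\times V_4$. By \eqref{comm} and \eqref{step}, applying $p_3$ or $p_6$ to both vectors keeps the pair in $V_1\times V_4$ and does not increase $f$. The same is then true for $Q:=\lim_n(p_3p_6)^n$, the projection onto the vectors fixed by $x_3$ and $x_6$. Since $Qu$ is fixed by $x_2,x_3$ and $Qv$ by $x_5,x_6$, the new pair also lies in $V_2\times V_5$.

In the same way, the projection $R$ onto the vectors fixed by $x_1$ and $x_4$ maps $V_2\times V_5$ into $V_1\times V_4$ without increasing $f$. Hence
$$f(u,v)\geq f\big((RQ)^nu,(RQ)^nv\big)\qquad\text{for all }n.$$
By \eqref{rel}, the elements $x_1,x_3,x_4,x_6$ generate $\Gamma$. So $(RQ)^n\to0$ strongly, and $f(u,v)\geq f(0,0)=0$.
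\end{proof}

Neighboring projections $P_k$, on the other hand, differ only on the axes.

\begin{lemma}\label{hexagon}
We have $\sum_kP_k\leq7\sum_kA_k$.
\end{lemma}

\begin{proof}
By \eqref{comm}, the projections $p_{k+1}-P_k$ and $p_{k+1}-P_{k+1}$ commute, so the square of their difference is at most their sum. Thus
$$\sum_k(P_k-P_{k+1})^2\leq\sum_k(2p_{k+1}-P_k-P_{k+1})=\sum_kA_k.$$
Let $\xi$ be a vector and put $u_k:=P_k\xi$. Then
$$\frac47\sum_k\Vert u_k\Vert^2\leq\sum_k\Vert u_k-u_{k+3}\Vert^2\leq4\sum_k\Vert u_k-u_{k+1}\Vert^2\leq4\sum_k\langle A_k\xi,\xi\rangle.$$
The first inequality follows from Lemma \ref{angle}, since $1-\frac1{\sqrt2}>\frac27$. The second holds for any six vectors: after Fourier transform on $\Z/6\Z$, it says that $|1-\omega^3|^2\leq4|1-\omega|^2$ whenever $\omega^6=1$. This is true because $|1-\omega|\geq1$ unless $\omega=1$.
\end{proof}

The next lemma is a weighted form of relative Property (T) for the subgroup $\Z^2$ of ${\rm SL}(2,\Z)\ltimes\Z^2$.

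\begin{lemma}\label{torus}
For every $k$ we have
$$X_{k-1}+X_{k+2}+\frac29(X_k+X_{k+1})\geq\frac47A_k+\frac4{45}G_k\geq\frac1{14}(8A_k+G_k).$$
\end{lemma}

\begin{proof}
Only the first inequality needs proof. Let $E$ be the joint spectral measure of $x_k$ and $x_{k+1}$ on the torus $T=(\R/2\pi\Z)^2$. We use coordinates $a,b\in(-\pi,\pi]$, with $x_k=\int e^{\mathrm ia}dE$ and $x_{k+1}=\int e^{\mathrm ib}dE$. Then $A_k=E(\mathcal A)$ and $G_k=E(\mathcal G)$, where
$$\mathcal A:=\{ab=0\}\setminus\{(0,0)\},\qquad\mathcal G:=\{ab\neq0\}.$$
Fix a vector $\xi$, and consider the measure $m(B):=\Vert E(B)\xi\Vert^2$.

By \eqref{rel}, one of the elements $y=x_{k+2}^{\pm1}$ satisfies $y^{-1}x_ky=x_kx_{k+1}$, and it commutes with $x_{k+1}$. So $yE(B)=E(\sigma B)y$ for the shear $\sigma(a,b):=(a+b,b)$. For pairwise disjoint Borel sets $B_l$ we obtain
\begin{equation}\label{shear}
\begin{split}
\langle X_{k+2}\xi,\xi\rangle=\Vert\xi-y\xi\Vert^2&\geq\sum_l\Vert E(\sigma B_l)(\xi-y\xi)\Vert^2\\
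&\geq\sum_l\Big(\sqrt{m(\sigma B_l)}-\sqrt{m(B_l)}\Big)^2.
\end{split}
\end{equation}
Put
$$U:=\{|a|+|b|<\pi\},\quad U_0:=U\cap\{a=0,\ b\neq0\},\quad U_\pm:=U\cap\{\pm ab>0\}.$$
On $U$ the maps $\sigma^{\pm1}$ involve no reduction modulo $2\pi$, so
$$\sigma^{\pm1}U_0\subseteq\{\pm ab>0,\ |a|=|b|\},\qquad\sigma^{\pm1}U_\pm\subseteq\{\pm ab>0,\ |a|>|b|\}.$$
In particular, the four sets $U_0$, $\sigma^{-1}U_0$, $U_+$, $\sigma^{-1}U_-$ are pairwise disjoint. For them, the last sum in \eqref{shear} is
$$\sum_\pm\Big(\sqrt{m(U_0)}-\sqrt{m(\sigma^{\pm1}U_0)}\Big)^2+\sum_\pm\Big(\sqrt{m(U_\pm)}-\sqrt{m(\sigma^{\pm1}U_\pm)}\Big)^2.$$
To these two sums we apply, respectively,
$$(s-t)^2\geq\frac27s^2-\frac25t^2\qquad\text{and}\qquad(s-t)^2\geq\frac49s^2-\frac45t^2,$$
which are rearrangements of $(5s-7t)^2\geq0$ and $(5s-9t)^2\geq0$. This gives
\begin{align*}
\langle X_{k+2}\xi,\xi\rangle\geq{}&\frac47m(U_0)-\frac25m\big(\{|a|=|b|>0\}\big)\\
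&+\frac49m(\mathcal G\cap U)-\frac45m\big(\{|a|>|b|>0\}\big).
\end{align*}
By \eqref{rel}, the same holds for $X_{k-1}$ with $a$ and $b$ interchanged. Adding the two estimates, we find
$$\langle(X_{k-1}+X_{k+2})\xi,\xi\rangle\geq\frac47m(\mathcal A\cap U)+\frac89m(\mathcal G\cap U)-\frac45m(\mathcal G).$$
Outside $U$ we have $\cos a+\cos b\leq0$, and therefore
$$\frac29\langle(X_k+X_{k+1})\xi,\xi\rangle=\frac29\int_T(4-2\cos a-2\cos b)\,dm\geq\frac89m(T\setminus U).$$
The last two lower bounds add up to at least $\frac47m(\mathcal A)+(\frac89-\frac45)m(\mathcal G)$, and $\frac89-\frac45=\frac4{45}$.
\end{proof}

The final lemma holds for every finitely generated group. Both the statement and the proof are due to Ozawa \cite[Proposition 4]{oz}.

\begin{lemma}\label{sos}
If $\Delta^2-\lambda\Delta\geq0$ in every unitary representation of $\Gamma$, then $\Delta^2-\varepsilon\Delta$ is a sum of hermitian squares in $\R[\Gamma]$ for every $\varepsilon<\lambda$.
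\end{lemma}

\begin{proof}
Let $W$ be the space of hermitian elements $c=\sum_gc_gg\in\R[\Gamma]$ with $\sum_gc_g=0$, and let $C$ be the cone of sums of hermitian squares that lie in $W$. With $D_g:=(1-g)^*(1-g)\in C$, every $c\in W$ equals $-\frac12\sum_gc_gD_g$. We have $2\Delta=\sum_{s\in S}D_s$ and
$$2D_g+2D_h-D_{gh}=(1-2g+gh)^*(1-2g+gh)\in C.$$
By induction on word length, each $g$ satisfies $r\Delta-D_g\in C$ for large $r$. So each $c\in W$ satisfies $r\Delta\pm c\in C$ for large $r$, that is, $\Delta$ is an algebraic interior point of $C$.

Suppose that $\Delta^2-\varepsilon\Delta\notin C$. The Hahn--Banach theorem gives a linear functional $\varphi$ on $W$, non-negative on $C$, with $\varphi(\Delta)=1$ and $\varphi(\Delta^2)\leq\varepsilon$. Put $\psi(g):=\frac12\varphi(D_g)$, so that $\varphi(c)=-\sum_gc_g\psi(g)$. Non-negativity on $C$ means that $\psi$ is conditionally of negative type. By Schoenberg's theorem, $e^{-t\psi}$ is then of positive type for all $t>0$, and hence of the form $g\mapsto\langle g\xi,\xi\rangle$ in some unitary representation \cite[Appendix C]{bhv}. For $c=\Delta^2-\lambda\Delta$ the hypothesis therefore gives
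$$\varphi(\Delta^2)-\lambda=\varphi(c)=\lim_{t\downarrow0}\frac1t\sum_gc_ge^{-t\psi(g)}\geq0,$$
which contradicts $\varphi(\Delta^2)\leq\varepsilon<\lambda$.
\end{proof}

\end{document}
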